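\documentclass[10pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[letterpaper,margin=1.5in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{strategy}{Strategy}
\newcommand{\pot}{\operatorname{pot}}

\title{A Monotone Potential for the Maker-Breaker Triangle Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the triangle game of Chv\'atal and Erd\H{o}s (1978), Maker takes one edge
of $K_n$ per turn and tries to complete a triangle, while Breaker answers with
$q$ edges. Glazik and Srivastav showed that Breaker wins for
$q\geq\sqrt{(8/3+o(1))n}$, and that he can moreover keep all degrees in Maker's
graph below $q/2$. Their potential function may rise for several turns, and
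most of their proof is spent on controlling these turns. We give a short,
self-contained proof of their theorem. To the sum of the node potentials we add
a small multiple of the largest potential of an unclaimed edge. A three-line
computation shows that the resulting quantity never increases. The proof also
gives an explicit error term: for large $n$, a bias of
$\sqrt{8n/3}+4n^{1/4}\sqrt{\ln n}$ suffices.
\end{abstract}

\section{Introduction}
Let $n$ and $q$ be positive integers. A \emph{turn} of the $(n,q)$-triangle game
consists of Maker taking one unclaimed edge of the complete graph $K_n$ and
Breaker then taking $q$ unclaimed edges, or all that remain if there are fewer.
Maker wins if her edges contain a triangle once the board is exhausted, and
Breaker wins if they do not. The problem is to find the smallest \emph{bias} $q$
for which Breaker has a winning strategy. Background on games of this kind can
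be found in the survey~\cite{Krivelevich}.

\subsection{Previous work}
Chv\'atal and Erd\H{o}s~\cite{CE} introduced the game and placed the threshold
between $(\sqrt2-o(1))\sqrt n$ and $(2+o(1))\sqrt n$. Their Maker builds a single
star. Their Breaker blocks all immediate threats, and keeps Maker's degrees
small by dividing his edges between the two ends of her latest edge. Balogh and
Samotij~\cite{BS} lowered the constant $2$ to $2-1/24$ by a randomized strategy.

The best known constant is $\sqrt{8/3}\approx1.633$, due to Glazik and
Srivastav~\cite{GS}. They give each node an exponential potential, and Breaker
spends the edges not needed for blocking on pairs of largest potential. Unlike
in the classical arguments of Erd\H{o}s and Selfridge~\cite{ES} and
Beck~\cite{Beck}, the sum of the potentials can grow. To bound it, they split
its change into six terms, single out \emph{critical} turns, and show by means
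of three stopping times that the sum falls back before it has doubled.

Sowa and Srivastav~\cite{SS} recently extended this method to other graphs, in
particular to longer cycles, again through critical turns and stopping times.
L\"uderssen, Nie{\ss}en and Rathke~\cite{LNR} proved that the constant is
$\sqrt2$ if Breaker may save moves for later turns. Their strategies rely on
this extra power and do not apply to the original game.

\subsection{Our Contribution}
We reprove the main theorem of~\cite{GS}: for every $\epsilon>0$, all large $n$
and all $q\geq\sqrt{(8/3+\epsilon)n}$, Breaker has a deterministic, efficiently
computable strategy that wins and keeps all of Maker's degrees below $q/2$.

Our strategy is a variant of the one in~\cite{GS}. From that paper we take the
division of Breaker's move into closing edges and free edges, the greedy choice
of free edges by node potentials, and the count at a single node that produces
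the constant $8/3$. We make two changes.

First, closing edges do not alter any potential. Instead, Maker's move raises
the potentials of its ends in proportion to the number of free edges that it
leaves to Breaker. Second, and this is the main point, the total potential
contains an extra term for the best edge still available to Maker. This makes it
non-increasing, so the analysis concerns one turn only and needs neither
critical turns nor stopping times. The proof has a single parameter and uses no
result from the literature.

\section{Breaker's strategy}
Let $V$ be the node set of $K_n$. The \emph{Maker-degree} of a node is the
number of Maker's edges containing it. Define $\delta$ by
\[
  n=\left(\tfrac38-2\delta\right)q^2 ,
\]
and note that $\delta<1/4$. In this section and the next we assume that
\begin{equation}\label{eq:assumption}
  \delta>0\qquad\text{and}\qquad \delta^2q\geq\ln(2n).
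\end{equation}

\subsection{The potential function}
Breaker maintains a positive number $\pot(v)$, the \emph{potential}, for each
node $v$. It equals $1$ at the start and changes only as prescribed in
Strategy~\ref{strat} below.

\begin{definition}
The potential of an edge $\{u,v\}$ is $\pot(u)+\pot(v)$. Let $m$ be the largest
potential of an unclaimed edge, with $m=0$ if all edges are claimed. The
\emph{total potential} is
\[
  \Phi:=\sum_{v\in V}\pot(v)+\delta m .
\]
\end{definition}

\subsection{The detailed strategy}
\begin{strategy}\label{strat}
Suppose Maker claims $\{u,v\}$. Let $a$ and $b$ be the Maker-degrees of $u$ and
$v$ before this move, and put $f:=q-a-b$. Provided that $f\geq0$, Breaker
answers as follows, stopping early only if the board is exhausted.

\textbf{Part 1: closing edges.} For each of the $b$ earlier Maker-edges
$\{v,x\}$ he claims $\{u,x\}$. If that edge is taken, he claims another edge at
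$u$, or an arbitrary edge if none is left at $u$. He then does the same with
$u$ and $v$ interchanged. This uses $a+b$ edges.

\textbf{Part 2: free edges.} He multiplies $\pot(u)$ and $\pot(v)$ by
$1+(1-\delta)\delta f/q$. Then he repeats the following step $f$ times: he
claims an unclaimed edge of largest potential, called a \emph{free edge}, and
multiplies the potentials of both its ends by $1-\delta/q$.
\end{strategy}

We first show that a node at which Maker is about to reach degree $q/2$ has a
large potential.

\begin{lemma}\label{lem:degree}
Suppose Breaker has followed Strategy~\ref{strat} in the first $t$ turns, and
that after these turns a node $v$ has Maker-degree $k:=\lceil q/2\rceil-1$ and
lies in an unclaimed edge. Then $\pot(v)>n+2\delta$.
\end{lemma}

\begin{proof}
For $0\leq j<k$, let $f_j$ be the value of $f$ in the turn in which the
Maker-degree of $v$ rose from $j$ to $j+1$. Before that turn, the other end of
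Maker's edge had Maker-degree $q-j-f_j$. Since the edges at $v$ have not run
out, Part~1 of that turn gave Breaker at least $q-j-f_j$ edges at $v$. Let $g$
be the number of all free edges at $v$. Then $\sum_{j<k}(q-j-f_j)+g\leq n$, and
hence
\begin{equation}\label{eq:count}
  \sum_{j<k}f_j-g\;\geq\;k\Big(q-\frac{k-1}2\Big)-n
  \;\geq\;\Big(\frac q2-1\Big)\frac{3q}4-n\;=\;2\delta q^2-\frac{3q}4 .
\end{equation}
By the rules of Part~2,
\[
  \pot(v)=\Big(1-\frac\delta q\Big)^{g}\,
          \prod_{j<k}\Big(1+(1-\delta)\frac{\delta f_j}q\Big).
\]
We use the inequality $\ln(1+x)\geq x-x^2$, valid for $x\geq-1/2$. As
$0\leq f_j\leq q$, the factor with index $j$ has logarithm at least
$\delta f_j/q-2\delta^2$. Together with~\eqref{eq:count}, $2k\leq q$ and
$g\leq n\leq q^2$, this gives
\begin{align*}
  \ln\pot(v)
  &\geq\frac\delta q\Big(\sum_{j<k}f_j-g\Big)-2k\delta^2-\frac{g\delta^2}{q^2}\\
  &\geq 2\delta^2q-\frac{3\delta}4-\delta^2q-\delta^2
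   \;\geq\;\delta^2q-\delta .
\end{align*}
By~\eqref{eq:assumption} and $\delta<1/4$ we obtain
$\pot(v)\geq2ne^{-\delta}\geq 3n/2>n+2\delta$.
\end{proof}

\subsection{Main results}
The other ingredient is the following statement, which we prove in
Section~\ref{sec:analysis}.

\begin{theorem}\label{thm:monotone}
If Breaker follows Strategy~\ref{strat} in a turn, then $\Phi$ is no larger
after this turn than before it.
\end{theorem}

\begin{theorem}\label{thm:main}
If~\eqref{eq:assumption} holds, Breaker can follow Strategy~\ref{strat}
throughout the game. In doing so he keeps all Maker-degrees below $q/2$ and
wins.
\end{theorem}

\begin{proof}
While all Maker-degrees are below $q/2$ we have $f>0$, so the strategy can be
followed. Suppose that a Maker-degree of at least $q/2$ first appears in turn
$t+1$, at the node $v$. After $t$ turns, $v$ has Maker-degree
$\lceil q/2\rceil-1$ and lies in an unclaimed edge. Lemma~\ref{lem:degree} gives
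$\Phi\geq\pot(v)>n+2\delta$ at that time. But $\Phi=n+2\delta$ at the start,
which contradicts Theorem~\ref{thm:monotone}. So all Maker-degrees stay below
$q/2$, and Breaker follows the strategy to the end.

Suppose now that Maker obtains a triangle, claiming its edges in the order
$\{v,x\}$, $\{u,v\}$, $\{u,x\}$. Then $\{u,x\}$ was still unclaimed after the
turn in which she took $\{u,v\}$, and Part~1 rules this out.
\end{proof}

Part~(i) of the next statement is the theorem of Glazik and Srivastav.

\begin{corollary}
Breaker wins the $(n,q)$-triangle game and keeps all Maker-degrees below $q/2$
in each of the following cases:
\begin{itemize}
\item[(i)] $q\geq\sqrt{(8/3+\epsilon)n}$, where $\epsilon>0$ is fixed and $n$ is
  sufficiently large;
\item[(ii)] $q\geq\sqrt{8n/3}+4n^{1/4}\sqrt{\ln n}$, where $n$ is sufficiently
  large.
\end{itemize}
\end{corollary}

\begin{proof}
We check that~\eqref{eq:assumption} holds. In case~(i), $\delta$ is bounded
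below by a positive constant depending on $\epsilon$, and $q\geq\sqrt n$.
For~(ii) put $q_0:=\sqrt{8n/3}$, so that $\delta=\frac3{16}(1-q_0^2/q^2)$. For
real $q>q_0$, both $\delta$ and $\delta^2q$ are positive and increasing in $q$.
At $q=q_0+4n^{1/4}\sqrt{\ln n}$ we have
\[
  \delta^2q\sim\frac{9(q-q_0)^2}{64q_0}=\frac94\sqrt{\frac38}\,\ln n ,
\]
and $\frac94\sqrt{3/8}>1$.
\end{proof}

\section{Analysis}\label{sec:analysis}
\subsection{Outline of the proof}
Maker's edge has potential at most the old value of $m$, and each free edge has
potential at least the new value of $m$. So the sum of the node potentials can
grow only in a turn in which $m$ drops, and then the term $\delta m$ pays for
the growth. When $m$ rises, it rises only a little, and the factor $1-\delta$
in Part~2 leaves enough room to pay for that.

\subsection{Potential change in a single turn}
\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
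Write $m,\Phi$ for the values before Maker's move and $m',\Phi'$ for those after
Breaker's answer. Put $s:=\delta f/q$ and $r:=(1-\delta)s$, so that
$0\leq s\leq\delta$.

The only increase of potentials in the turn is the multiplication by $1+r$ at
the two ends of Maker's edge. Hence $m'\leq(1+r)m$. Since Maker's edge was
unclaimed before the turn, this multiplication adds at most $rm$ to
$\sum_v\pot(v)$.

From then on potentials only decrease and the set of unclaimed edges only
shrinks. By the greedy rule, each free edge therefore has potential at least
$m'$ when it is chosen, and so lowers $\sum_v\pot(v)$ by at least $\delta m'/q$.
Together the $f$ free edges lower the sum by at least $sm'$. This last bound
also holds if the board is exhausted early, because then $m'=0$.

Using $\delta-s\geq0$ and $m'-m\leq rm$, we conclude that
\begin{align*}
  \Phi'-\Phi&\leq rm-sm'+\delta(m'-m)\\
  &=(r-s)m+(\delta-s)(m'-m)\\
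  &\leq-\delta sm+(\delta-s)rm\;\leq\;0,
\end{align*}
where the last step follows from $(\delta-s)r\leq\delta r\leq\delta s$.
\end{proof}

\section{Open Questions}
It remains open whether the threshold bias is $(\sqrt2+o(1))\sqrt n$. The star
strategy of~\cite{CE} shows that any improvement of the constant $8/3$ has to
give up the degree bound $q/2$. Indeed, let Maker claim edges at one node for as
long as she can, say for $k$ turns. To survive her next move, Breaker must own
the other $n-1-k$ edges at this node and all $\binom k2$ edges between the
leaves. Thus $n-1-k+\binom k2\leq kq$, and for $k<q/2$ this forces
$n\leq\frac38q^2+\frac34q+1$. The least bias with which Breaker can achieve both
conclusions of Theorem~\ref{thm:main} therefore lies between $\sqrt{8n/3}-O(1)$
and $\sqrt{8n/3}+O(n^{1/4}\sqrt{\ln n})$. We do not know the true order of the
second term.

\end{document}
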